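\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{examples}{Examples}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}

\title{Unknotting Sequences for L-space Cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The unknotting number of an algebraic knot equals its genus. We extend this equality to all iterated torus knots with a positive L-space surgery. Consequently, all these knots occur in unknotting sequences of torus knots. We also determine the unknotting number of the $(p,q)$-cable of a positive braid knot of genus $h \geq 1$ whenever $q \geq p(2h-1)$. The key case is the $(p,p+1)$-cable of the trefoil. We unknot it with $p(p+1)/2$ crossing changes, asymptotically a third of the standard upper bound.
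\end{abstract}

\maketitle

\section{Introduction}

The unknotting number $u(K)$ of a knot $K$ is the least number of crossing changes that make $K$ trivial. It is at least as large as the smooth slice genus:
$$u(K) \geq g_*(K).$$
Kronheimer and Mrowka \cite{KM} proved Milnor's conjecture, according to which both numbers equal the Seifert genus $g(K)$ for torus knots and, more generally, for algebraic knots. Following Baader \cite{Ba}, we call the knots met along a shortest series of crossing changes from $K$ to the trivial knot an unknotting sequence for $K$, and we say that $K$ can be unknotted via each of them. Baader showed that the quasipositive knots with $u=g_*$ are exactly the quasipositive knots that occur in unknotting sequences of torus knots.

This leaves open which quasipositive knots these are. The equality is known for positive braid knots (\cite{BW}, \cite{Ru1}, \cite{Ru2}), for knots of divides \cite{AC} and for positive trefoil plumbings \cite{BD}. On the other hand, Kegel, Lewark, Manikandan, Misev, Mousseau and Silvero \cite{Ke} give evidence that it fails for some fibred positive knots. The natural remaining candidates are the L-space knots, i.e.\ the knots with a positive surgery whose Heegaard Floer homology has minimal rank. They include the algebraic knots, and they are strongly quasipositive, so that $g_*=g$ \cite{He2}. They need not be positive braid knots, even when they are iterated torus knots \cite{BK}. In this note we settle the question for all iterated torus knots among them.

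\begin{theorem} Let $K$ be an iterated torus knot that is an L-space knot. Then $u(K)=g(K)$, and $K$ occurs in an unknotting sequence of a torus knot.
\end{theorem}

Since L-space knots are prime \cite{Kr}, Theorem~1 covers every L-space knot whose exterior has no hyperbolic piece in its JSJ decomposition (see \cite{Go}). It follows from a formula for satellites, for which we need some notation. Let $\Delta_n^2$ be the positive full twist in the braid group $B_n$, let $\delta_n=\sigma_1 \cdots \sigma_{n-1}$, and let $w(P)$ be the exponent sum of a braid $P$. If the closure of $P \in B_n$ is connected, we write $P(K)$ for the satellite of $K$ with this closed braid as its pattern, taken with the Seifert framing. Thus the cable $K_{p,q}$ is the satellite with $P=\delta_p^q$. We set
$$b(K,P)=n g_*(K)+\frac{1}{2}(w(P)-n+1).$$

\begin{theorem} Let $K$ be a quasipositive knot with $u(K)=g_*(K)=h \geq 1$ that can be unknotted via the positive trefoil. Let $P=\Delta_n^{2(2h-1)} \beta$, where $\beta \in B_n$ is a positive braid with connected closure. Then
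$$u(P(K))=g_*(P(K))=b(K,P).$$
In particular, for coprime $p \geq 2$ and $q \geq p(2h-1)$,
$$u(K_{p,q})=ph+\frac{1}{2}(p-1)(q-1).$$
\end{theorem}

Every non-trivial positive braid knot satisfies the hypothesis on $K$. Indeed, one crossing change turns it into a positive braid knot whose genus is smaller by one (\cite{Ru1}, see also \cite{Ke}), and the only positive braid knot of genus one is the positive trefoil. The bound on $q$ is precisely the L-space threshold: by Hedden \cite{He1} and Hom \cite{Ho}, a cable $K_{p,q}$ of a non-trivial knot is an L-space knot if and only if $K$ is an L-space knot and $q \geq p(2g(K)-1)$.

Hom, Lidman and Park \cite{HLP} ask for a formula for the unknotting number of cables, and Theorem~2 provides one in this range. Their lower bounds for cables, like those of Chen, Zemke and Zhou \cite{CZZ} for L-space satellite operators, grow linearly with the winding number. Here the slice genus is the right lower bound, and the difficulty lies in the upper bound. The standard upper bound, described in \cite{HLP}, imitates each crossing change of $K$ by $p^2$ crossing changes of the cable. It is sharp for $q>2ph$. Below that value it ends at a negative torus knot and exceeds the slice genus.

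\begin{examples} Let $C_p$ be the $(p,p+1)$-cable of the positive trefoil. The standard method needs $p^2$ crossing changes to reach the torus knot $T(p,1-p)$, and $(3p^2-3p+2)/2$ crossing changes in total. According to Theorem~2,
$$u(C_p)=\frac{p(p+1)}{2}.$$
For $p=2,3,4$ the standard bounds are $4,10,19$, whereas the unknotting numbers are $3,6,10$. For $p \geq 2$, the last non-trivial knot in our unknotting sequence is $5_2$, so the sequence leaves the class of fibred knots.
\end{examples}

\begin{remark} The number $p(p+1)/2$ was suggested to us by a classical result on polynomials. If $x(t)$ and $y(t)$ have degrees $2p$ and $3p$, and $x^3 \neq y^2$, then $\deg(x^3-y^2) \geq p+1$ by Davenport \cite{Da}. Stothers \cite{St} showed that equality is attained for all $p$. The corresponding rational curves in $\C^2$ have $C_p$ as their knot at infinity. Such a curve yields an immersed disc in the 4-ball, but not directly an unknotting sequence, since the radius function may have several local minima on it. Our proofs do not use these curves.
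\end{remark}

Two questions remain open. We do not know whether $u=g$ holds for all L-space knots, in particular for the hyperbolic ones. Nor do we prove that the threshold in Theorem~2 is optimal, although Davenport's inequality suggests that it is.

At the beginning of Section~2 we shall see that $g_*(P(K)) \geq b(K,P)$. Theorem~2 then results from the next two lemmas, which are proved in Sections~2 and~3. The first one combines standard arguments; the second one is the new ingredient.

\begin{lemma} Let $K$ and $P$ be as in Theorem~2. Then $P(K)$ can be transformed into $C_n$ by $b(K,P)-n(n+1)/2$ crossing changes.
\end{lemma}

\begin{lemma} The knot $C_n$ can be transformed into the trivial knot by $n(n+1)/2$ crossing changes.
\end{lemma}

To deal with iterated cables, we call a satellite $P(K)$ of a non-trivial knot \emph{admissible} if $P=\Delta_n^{2(2g(K)-1)}\beta$ for a positive braid $\beta \in B_n$. The case $n=1$ is allowed. The following lemma is proved in Section~4.

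\begin{lemma} Let $K$ be a non-trivial quasipositive knot with $g(K)=g_*(K)$. An admissible satellite of an admissible satellite of $K$ is itself an admissible satellite of $K$.
\end{lemma}

Theorem~1 follows. Indeed, by the theorem of Hedden and Hom, a non-trivial iterated torus knot that is an L-space knot arises from a positive torus knot by a series of admissible cablings. By Lemma~3 it is an admissible satellite of that torus knot, so Theorem~2 gives $u=g_*$. It is also strongly quasipositive, so $g_*=g$ and Baader's theorem applies. The same argument works with any positive braid L-space knot in place of the torus knot.

\section{From satellites to cables of the trefoil}

Rudolph's slice-Bennequin inequality \cite{Ru2} states that a knot which is the closure of a braid $\gamma \in B_k$ has slice genus at least $\frac{1}{2}(w(\gamma)-k+1)$. Equality holds if $\gamma$ is quasipositive.

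Let $K$ be the closure of a quasipositive braid $\gamma \in B_k$, and let $P \in B_n$. We obtain a braid for $P(K)$ by replacing each strand of $\gamma$ with $n$ parallel strands and inserting $\Delta_n^{-2w(\gamma)}P$ into one bundle. This braid has $nk$ strands and exponent sum
$$n^2w(\gamma)-n(n-1)w(\gamma)+w(P)=nw(\gamma)+w(P).$$
Since $w(\gamma)-k=2g_*(K)-1$, we get
\begin{equation}
g_*(P(K)) \geq b(K,P).
\label{lower}
\end{equation}
If $P$ is positive, then $n$ parallel copies of a Seifert surface of $K$, joined by one band for each letter of $P$, form a Seifert surface of $P(K)$. If moreover $g(K)=g_*(K)$, we can take this surface to have genus $b(K,P)$. In that case
\begin{equation}
g(P(K))=g_*(P(K))=b(K,P).
\label{genus}
\end{equation}

\begin{proof}[Proof of Lemma~1]
By assumption, $h-1$ crossing changes lead from $K$ to the positive trefoil $T$. The Ozsv\'ath--Szab\'o invariant satisfies $\tau(K)=h$, as $K$ is quasipositive \cite{Pl}, and $\tau(T)=1$. A crossing change alters $\tau$ by at most one, and making a negative crossing positive never lowers it \cite{OS}. Therefore each of the $h-1$ changes makes a positive crossing negative.

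We imitate each of them by $n^2$ crossing changes of the satellite. This preserves the blackboard framing and lowers the writhe of the companion by two, so it multiplies the pattern by $\Delta_n^{-4}$. After $(h-1)n^2$ crossing changes we arrive at the satellite of $T$ with pattern $\Delta_n^2 \beta$.

Next we simplify $\beta$ inside the solid torus. We may conjugate $\beta$ freely, since $\Delta_n^2$ is central. We claim that if $w(\beta)>n-1$, then braid relations and cyclic rotations produce a positive word containing a square $\sigma_i^2$. This is well known if the word is not reduced in the symmetric group. Suppose then that it is a reduced word for an $n$-cycle $\pi$. By a theorem of Geck and Pfeiffer \cite{GP}, $\pi$ can be taken to an element of minimal length in its conjugacy class, here $n-1$, by a series of conjugations with simple reflections, none of which increases the length. If such a conjugation by $s$ changes the element, then the element has a reduced word that begins or ends with $s$, and the conjugation is realised by rotating that letter. At the first step where the length drops, the rotated word is not reduced. This proves the claim.

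Deleting a square is one crossing change. After $\frac{1}{2}(w(\beta)-n+1)$ deletions we are left with a word that contains each generator once, and such a word is conjugate to $\delta_n$. The pattern is now $\Delta_n^2\delta_n=\delta_n^{n+1}$, so the satellite is $C_n$. Since $w(P)=(2h-1)n(n-1)+w(\beta)$, the number of crossing changes we used is
$$(h-1)n^2+\frac{1}{2}(w(\beta)-n+1)=b(K,P)-\frac{n(n+1)}{2}. \qedhere$$
\end{proof}

\section{From cables of the trefoil to the trivial knot}

The knot $C_n$ is a spiral that runs $n$ times along the trefoil, together with an arc joining the two ends of the spiral. We will remove the turns one at a time, at a cost of $m$ crossing changes when $m$ turns are left. The joining arc changes in the first step and is reproduced by every later step. We keep track of it by means of singular links.

A \emph{pair} is an oriented singular link $\Gamma=T \cup J$ with one double point, in which two knots $T$ and $J$ meet and $T$ is a positive trefoil. We call $T$ \emph{thick} and $J$ \emph{thin}. As usual, isotopies preserve the tangent plane at the double point. Let $A$ be a narrow annulus with core $T$ and framing $+1$ that meets $J$ in a single spanning arc through the double point. It is unique up to isotopy. For $m \geq 0$, take $m$ parallel copies of $T$ in $A$ and smooth their $m$ intersections with $J$ according to the orientations. The result is a knot $\Gamma(m)$, which depends only on $m$ and on the isotopy class of $\Gamma$. Note that $\Gamma(0)=J$.

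Let $\Gamma^+$ be the pair obtained from $\Gamma$ by adding one parallel copy of $T$ in $A$ and smoothing its intersection with $J$. The added copy becomes part of the thin component. By construction,
\begin{equation}
\Gamma(m+1)=\Gamma^+(m).
\label{plus}
\end{equation}
We write $\Gamma \to \Gamma'$ if $\Gamma'$ arises from $\Gamma$ by one crossing change between $J$ and $T$ and one crossing change of $J$ with itself. Neither change affects $T$ or its framing. The first induces $m$ crossing changes of $\Gamma(m)$, and the second induces one. Hence
\begin{equation}
\Gamma \to \Gamma' \quad \Longrightarrow \quad u(\Gamma(m)) \leq u(\Gamma'(m))+m+1.
\label{cost}
\end{equation}

We describe pairs as closures of singular braids, read from left to right, and write $\xi_i$ for a double point of the strands $i$ and $i+1$. The letter $\xi_1$ commutes with $\sigma_1$ and with $\sigma_i$ for $i \geq 3$, and $\sigma_1\sigma_2\xi_1=\xi_2\sigma_1\sigma_2$. We write $\sim$ if two words have isotopic closures. Apart from the relations, we use only cyclic rotations and the Markov move. The latter adds or removes the last strand, together with a single occurrence of the last generator. The following forms of the braid relation, valid for $|i-j|=1$ and all integers $k$, are used throughout:
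$$\sigma_i^k\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j^k, \qquad \sigma_i\sigma_j^k\sigma_i^{-1}=\sigma_j^{-1}\sigma_i^k\sigma_j.$$

Let $\Delta=\sigma_1\sigma_2\sigma_1$ and $\Delta_4=\Delta\sigma_3\sigma_2\sigma_1$ be the half twists on three and four strands. Let $H=\sigma_2\sigma_1\sigma_3\sigma_2$ be the crossing of two double strands. Then $\Delta_4=H\sigma_1\sigma_3$, and $H$ commutes with $\sigma_1\sigma_3$, so
\begin{equation}
H^3=\Delta_4^3\sigma_1^{-3}\sigma_3^{-3}, \qquad \sigma_3^{-3}\Delta_4^3=\Delta_4^3\sigma_1^{-3}.
\label{H}
\end{equation}
We also have $\Delta_4^2=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3 \cdot \Delta^2$ and $\sigma_3\sigma_2\sigma_1 \cdot \sigma_3\sigma_2=\sigma_2\sigma_1 \cdot \sigma_3\sigma_2\sigma_1$. These give
$$\Delta_4^3=\Delta\sigma_2\sigma_1 \cdot \sigma_3\sigma_2\sigma_1^3\sigma_2 \, \underline{\sigma_3} \cdot \Delta^2.$$
Suppose that the four strands enter this word in the order thin, thick, thick, thin. Then the underlined letter is a crossing of a thin strand with a thick one. We change it, and use the identities
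\begin{align*}
\sigma_3\sigma_2\sigma_1^3\sigma_2\sigma_3^{-1}
&=(\sigma_2^{-1}\sigma_3\sigma_2)\,\sigma_1^3\,(\sigma_2^{-1}\sigma_3\sigma_2)
=\sigma_2^{-1}\sigma_1^{-1} \cdot \sigma_3\sigma_2^3\sigma_3 \cdot \sigma_1\sigma_2,\\
\Delta\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}&=\Delta\sigma_1^{-1}\sigma_2=\sigma_1\sigma_2^2.
\end{align*}
Thus one crossing change between a thin and a thick strand turns $\Delta_4^3$ into
\begin{equation}
\Theta=\sigma_1\sigma_2^2 \cdot \sigma_3\sigma_2^3\sigma_3 \cdot \sigma_1\sigma_2\Delta^2.
\label{theta}
\end{equation}

\begin{proof}[Proof of Lemma~2]
The closure of $H^3\sigma_1^{-4}$ consists of two parallel trefoils with linking number one. Let $\Lambda$ be the closure of $\xi_1 H^3\sigma_1^{-3}$, where the strands enter $H^3$ in the order thin, thick, thin, thick. Replace the thick strand by $n-1$ parallel ones and smooth the double points. Then the last letter $\sigma_1$ of $H^3\sigma_1^{-4} \cdot \sigma_1$ becomes $\delta_n$, and $\xi_1$ becomes the trivial braid. Hence
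$$\Lambda(n-1)=C_n.$$
Let $\Gamma$ be the closure of the singular 3-braid $\xi_1\sigma_2\sigma_1^{-3}\Delta^2$. We will show that
$$\Lambda \to \Gamma \qquad \text{and} \qquad \Gamma^+ \to \Gamma.$$

\emph{The first step.} By (\ref{H}), rotating $\sigma_3^{-3}$ to the front gives
$$\xi_1H^3\sigma_1^{-3} \sim \xi_1\Delta_4^3\sigma_1^{-9},$$
and the strands now enter $\Delta_4^3$ in the order thin, thick, thick, thin. A crossing change between $J$ and $T$ produces $\xi_1\Theta\sigma_1^{-9}$. The three crossings $\sigma_2^3$ in (\ref{theta}) involve thin strands only. Changing one of them turns $\sigma_3\sigma_2^3\sigma_3$ into $\sigma_3\sigma_2\sigma_3=\sigma_2\sigma_3\sigma_2$. After a Markov move we obtain
$$\xi_1\sigma_1\sigma_2^4\sigma_1\sigma_2\Delta^2\sigma_1^{-9}=\xi_1\sigma_1^2\sigma_2\sigma_1^{-5}\Delta^2 \sim \xi_1\sigma_2\sigma_1^{-3}\Delta^2.$$
This proves $\Lambda \to \Gamma$.

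\emph{A word for $\Gamma^+$.} From $\sigma_2\sigma_1^2\sigma_2=\Delta^2\sigma_1^{-2}$ we get $\sigma_2\sigma_1^3\sigma_2=\Delta^2\sigma_1^{-1}\sigma_2\sigma_1^{-1}$. So $\Gamma$ is also the closure of
$$\sigma_2 \cdot \sigma_1^3 \cdot \sigma_2 \cdot \sigma_1^{-1} \cdot \xi_1,$$
which the strands enter in the order thick, thin, thick. Here $T$ is the closure of $\sigma_1^3$, and $J$ is trivial. We add a parallel strand on the left of each thick strand, and insert two negative full twists to obtain the framing $+1$. The letter $\xi_1$ becomes $\xi_1\xi_2$, and the first of these two double points is smoothed. Therefore $\Gamma^+$ is the closure of
$$\sigma_3\sigma_4 \cdot H^3\sigma_1^{-4} \cdot \sigma_4\sigma_3 \cdot \sigma_2^{-1}\sigma_1^{-1} \cdot \xi_2.$$
Put $E=\sigma_4\sigma_3\sigma_2^{-1}\sigma_3\sigma_4$, and note that $E$ commutes with $\sigma_3$. Using $\sigma_2^{-1}\sigma_1^{-1}\xi_2=\xi_1\sigma_2^{-1}\sigma_1^{-1}$, and then (\ref{H}) as in the first step, we see that $\Gamma^+$ is the closure of
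$$\xi_1E\sigma_1^{-1}H^3\sigma_1^{-4} \sim \xi_1E\sigma_1^{-1}\Delta_4^3\sigma_1^{-10}.$$
Again the first four strands enter $\Delta_4^3$ in the order thin, thick, thick, thin. By (\ref{theta}), a crossing change between $J$ and $T$ produces the word $\xi_1US$, where
$$U=E \cdot \sigma_2^2 \cdot \sigma_3\sigma_2^3\sigma_3, \qquad S=\sigma_1\sigma_2\Delta^2\sigma_1^{-10}.$$
Of the five strands entering $U$, the first and the third are thick.

\emph{The second crossing change.} We abbreviate $\sigma_2,\sigma_3,\sigma_4,\sigma_5$ by $a,b,c,d$, so that $U=cba^{-1}bc \cdot a^2ba^3b$. The identities
$$cba^{-1}bc=bc \cdot ba^{-1}b \cdot cb^{-1}, \qquad b^{-1}a^2ba^3=ab^2a^2, \qquad cb^2=b^{-1}c^2bc$$
give, one after the other,
\begin{align*}
U&=bc \cdot ba^{-1}b \cdot c \cdot b^{-1}a^2ba^3 \cdot b\\
&=bc \cdot ba^{-1}ba \cdot cb^2 \cdot a^2b\\
&=bc \cdot ba^{-1}bab^{-1} \cdot c^2 \cdot ba^2 \cdot cb.
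\end{align*}
Here $ba^{-1}bab^{-1}=b^2ab^{-2}$. A Markov move replaces $c^2$ by $cdc=dcd$ and adds a thin sixth strand. For a word $\gamma$ in $a,b,c$, put
$$[\gamma]=\xi_1 \cdot bcd \cdot \gamma \cdot dcb \cdot S.$$
Since $d$ commutes with $a$ and $b$, we have shown that $\xi_1US \sim [\gamma_0]$, where
$$\gamma_0=b^2ab^{-2} \cdot c \cdot ba^2=b^2c \cdot aba^2 \cdot c^{-2}=b^2cb^2 \cdot a \cdot bc^{-2}.$$

In $[\gamma]$, the factor $bcd$ moves the thick third strand to the last position, so all crossings of $\gamma$ involve thin strands only. Moreover, the closure of $[\gamma]$ is unchanged when $\gamma$ is conjugated by $b$ or by $c$. Indeed, these two letters pass outwards through $bcd$ and $dcb$ to become $c$ and $d$, which commute with $\xi_1$ and $S$. We may therefore replace $\gamma_0$ by
$$bc^{-2} \cdot b^2cb^2 \cdot a=bc^{-1} \cdot bc^2b \cdot a=b^2 \cdot c^2bc^{-1}a,$$
where we used $b^2cb=cbc^2$ and the fact that $c$ commutes with $bc^2b$. Now we delete the initial square $b^2$. This is one crossing change of $J$ with itself. The remaining word $c^2bc^{-1}a$ is conjugate by $c$ to $cba$.

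It remains to identify the closure of $[cba]$. We have
$$bcd \cdot cba \cdot dcb=bc \cdot cdc \cdot ba \cdot cb.$$
A Markov move removes $d$ and leaves $bc^3bcab=b^2cb^3ab$. A second one removes $c$ and leaves $b^5ab=aba^5$. A third one removes $b$ and leaves $a^6$. Hence
$$[cba] \sim \xi_1\sigma_2^6 \cdot \sigma_1\sigma_2\Delta^2\sigma_1^{-10}=\xi_1\sigma_1\sigma_2\sigma_1^{-4}\Delta^2 \sim \xi_1\sigma_2\sigma_1^{-3}\Delta^2.$$
This proves $\Gamma^+ \to \Gamma$.

\emph{The count.} By (\ref{plus}) and (\ref{cost}), for all $m \geq 1$,
$$u(\Gamma(m))=u(\Gamma^+(m-1)) \leq u(\Gamma(m-1))+m.$$
As $\Gamma(0)=J$ is trivial, we get $u(\Gamma(n-1)) \leq 1+2+\cdots+(n-1)$. Finally, (\ref{cost}) applied to $\Lambda \to \Gamma$ gives
$$u(C_n)=u(\Lambda(n-1)) \leq u(\Gamma(n-1))+n \leq \frac{n(n+1)}{2}. \qedhere$$
\end{proof}

\section{From iterated satellites to a single satellite}

The threshold $2g-1$ behaves well under iteration, because of the genus formula (\ref{genus}).

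\begin{proof}[Proof of Lemma~3]
Put $f=2g(K)-1$. Let $L=P(K)$, where $P=\Delta_n^{2f}\beta$ and $\beta \in B_n$ is positive. By (\ref{genus}),
$$2g(L)-1=nf+w(P).$$
Let $P'=\Delta_m^{2(2g(L)-1)}\beta'$, where $\beta' \in B_m$ is positive. The closure of $P$ has linking number $w(P)$ with its blackboard parallel. This remains true when the solid torus is tied into $K$ with the Seifert framing. Therefore $P'(L)$ is a satellite of $K$. Its pattern arises from $P$ by replacing each strand with $m$ parallel strands and inserting
$$\Delta_m^{-2w(P)}P'=\Delta_m^{2nf}\beta'$$
into one of the bundles.

The closure of $P$ is connected and $\Delta_m^2$ is central. So we can slide the $nf$ full twists along the bundles, until $f$ of them sit on each of the $n$ bundles next to the factor $\Delta_n^{2f}$. The $m$-fold parallel of $\Delta_n^2$, together with one full twist on each bundle, is $\Delta_{mn}^2$. The pattern is thus the product of $\Delta_{mn}^{2f}$, the $m$-fold parallel of $\beta$, and $\beta'$. The last two factors are positive braids, so $P'(L)$ is an admissible satellite of $K$.
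\end{proof}

\end{document}
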